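# Prior-free kinematic reconstruction of torsion as dark energy in Friedmann cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reconstruct the scalar torsion function $\phi$, taken as the dark energy, from the expansion history. The existing kinematic reconstruction assumes flat space and no radiation, and needs a prior on the matter density and a choice of sign. We remove all four requirements. A hot big bang fixes the integration constant, and the sign adopted previously admits no radiation era. When radiation is conserved, at most one torsion function keeps the matter density non-negative, and it exists for a class of histories that includes $\Lambda$CDM. Published baryon acoustic oscillation and microwave background distances then determine $\phi/H$ at six redshifts without a parameterization. We also solve the linear dust perturbations for vectorial torsion. In flat space the growth rate is exactly $\Omega_m(z)^{1/2}$ and the late integrated Sachs–Wolfe effect vanishes, whatever the torsion function.

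## I. Introduction

The $\Lambda$CDM model describes most cosmological data [1], but recent baryon acoustic oscillation (BAO) measurements [2] have renewed interest in other explanations of cosmic acceleration. Einstein–Cartan (EC) gravity offers a geometrical one. Its connection carries torsion, and in a homogeneous and isotropic universe the vector part of the torsion is a single function $\phi(t)$ [3, 4].

Most studies prescribe this function. The case $\phi\propto H$ was bounded by nucleosynthesis in [4], applied to the growth of perturbations in [5], and fitted to DESI and cosmic microwave background (CMB) data in [6]. Several forms able to replace dark energy were fitted in [7]. Equivalent background equations arise in semi-symmetric metric gravity [8] and for a spinning hyperfluid, where a power law in $H$ was recently fitted to DESI [9]. That fit lets radiation exchange energy with the geometry. It was then shown in [10] that minimally coupled photons are conserved for any torsion.

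The closest work to ours is that of Vicente, Jesus and Pereira (VJP) [11], who leave $\phi$ free. For flat space and dust they obtain

$$
\Phi(z)=\frac{\beta(1+z)}{2-\beta D_C(z)}-\frac{E(z)}{2},\qquad \beta=2\Phi_0+1=\pm\sqrt{\Omega_{m0}}, \tag{1}
$$

where $\Phi=\phi/H_0$, $E=H/H_0$ and $D_C=\int_0^z dz/E$. They choose the negative sign to avoid a pole, take $\Omega_{m0}$ from an external prior, and fit polynomials to $E$ or $D_C$.

Here we show that neither the sign nor $\Omega_{m0}$ is free, and we extend the reconstruction to include curvature and radiation. The solution we find lies on the positive branch, as do the parametric models of [6, 9]. We then obtain its perturbations without assuming a form for $\phi$. For this we use a known conformal property of vectorial torsion [12–14]. The idea that structure can grow in an Einstein–de Sitter metric while a conformally related metric accelerates appears, for a different model, in [15].

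Section II proves the reconstruction. Section III applies it to published data and derives the growth of structure. Section IV concludes, and Appendix A treats the inhomogeneous field equations.

## II. Friedmann cosmology with torsion

With $c=a_0=1$, spatial curvature $K$ and no cosmological constant, the field equations are [4]

$$
(H+2\phi)^2+\frac{K}{a^2}=\frac{8\pi G}{3}\rho,\qquad
\dot H+H^2+2\dot\phi+2H\phi=-\frac{4\pi G}{3}(\rho+3p). \tag{2}
$$

We regard $k\equiv\Omega_{k0}=-K/H_0^2$ and a positive $C^1$ function $E(z)$ as given, and write $D_\infty=D_C(\infty)$. For closed models we assume $\sqrt{-k}\,D_\infty<\pi$, so that the particle horizon has not reached the antipode.

A prime denotes the derivative with respect to conformal time, $d\eta=H_0\,dt/a=-dD_C$. We define

$$
\mathcal H=\frac{E}{1+z},\qquad h=\frac{E+2\Phi}{1+z},\qquad
U=\frac{8\pi G\rho a^2}{3H_0^2},\qquad P=\frac{8\pi Gp\,a^2}{H_0^2}=3wU,
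$$

with $w=p/\rho$. Note that $\phi\le0$ is equivalent to $h\le\mathcal H$. Equations (2) become

$$
h^2=U+k,\qquad h'=-\tfrac12(U+P), \tag{3}
$$

and therefore

$$
2h'+h^2=k-P. \tag{4}
$$

This is the Riccati form familiar from general relativity [16], with $h$ in place of $\mathcal H$.

Let $S_k(x)=\sinh(\sqrt k\,x)/\sqrt k$, with the usual continuation to $k\le0$, and let $\mathrm{ct}_k=d\ln S_k/dx$. Thus $\mathrm{ct}_0(x)=1/x$, and

$$
\mathrm{ct}_k^2-k=S_k^{-2}=-\frac{d\,\mathrm{ct}_k}{dx}.
$$

We call a solution *hot* if $\rho>0$ and $0\le w\le1/3$ for all $z\ge0$, and $\rho/(1+z)^2$ is unbounded. The last condition is much weaker than the usual growth of the density towards the big bang.

For a hot solution, (3) shows that $h$ increases with $z$ and that $h^2$ is unbounded. Hence $h\to+\infty$ as $z\to\infty$. If $k\ge0$, then $h^2>k$, so $h>\sqrt k$ throughout. If $k<0$, then $\mathrm{ct}_k$ maps $(0,\pi/\sqrt{-k})$ onto the real line. In both cases we may write $h=\mathrm{ct}_k\Theta$, with $\Theta\to0$ as $z\to\infty$. Equations (3) now read

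$$
U=S_k^{-2}(\Theta),\qquad \Theta'=\frac{1+3w}{2}. \tag{5}
$$

Since $\Theta>0$ and $\Theta'\ge1/2$, the distance $D_\infty$ is finite. We set $\eta=D_\infty-D_C$, so that $\eta/2\le\Theta\le\eta$. Conversely, if $D_\infty<\infty$, any continuous $w(z)\in[0,1/3]$ gives a hot solution through (5). This proves:

**Result 1.** *For a given continuous $w(z)\in[0,1/3]$, a hot solution exists if and only if $D_\infty<\infty$. It is unique, and is given by*

$$
\boxed{\;\Phi(z)=\frac{1+z}{2}\,\mathrm{ct}_k\Theta(z)-\frac{E(z)}{2},\qquad
\Theta(z)=\frac12\int_z^\infty\frac{1+3w}{E}\,d\bar z\;} \tag{6}
$$

*Its present density parameter is $S_k^{-2}(\Theta(0))$.*

For flat space and dust this reduces to

$$
\Phi(z)=\frac{1+z}{D_\infty-D_C(z)}-\frac{E(z)}{2},\qquad \Omega_{m0}=\frac{4}{D_\infty^2}. \tag{7}
$$

This is (1) with $\beta=+2/D_\infty$. The pole that VJP sought to avoid lies at $z=\infty$: it is the big bang.

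The negative branch behaves very differently. Let $k\ge0$, $\rho>0$, $p\ge0$ and $h(0)=\beta<0$. Then $h$ never vanishes and increases with $z$, so $h^2$ decreases. By (3),

$$
\rho(z)\le\rho_0(1+z)^2 \tag{8}
$$

for every $E(z)$. Conserved photons alone violate (8) once $1+z>(\rho_0/\rho_{\gamma0})^{1/2}$. For $\Omega_{m0}=0.315$ and $H_0=73$ km/s/Mpc, this value is about $82$. The branch used in [11] therefore cannot reach recombination with a non-negative matter density.

For a mixture of dust and radiation, $w(z)$ is not known in advance, because it depends on how each fluid exchanges energy with the torsion. We treat both prescriptions in use. Write $Q=U-P=8\pi G\rho_ma^2/(3H_0^2)$, and define $b$ by $b'=hb$ with $b=1$ today. Equations (3) give

$$
b''=\left(k+\tfrac12Q\right)b. \tag{9}
$$

*Conserved radiation.* In the case favoured by [10], $P=\Omega_{r0}(1+z)^2$ with $\Omega_{r0}>0$. Equation (4) then has a one-parameter family of local solutions. Any solution with $Q\ge0$ at all redshifts is hot, and we now show that there is at most one.

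For such a solution, $\Theta\le\eta$ gives $h\ge1/(2\eta)$ at small $\eta$, so $b\to0$ as $\eta\to0$. By (9), $b''\ge-|k|b$, so $b'$ is bounded above. Hence $b\le C\eta$ for some constant $C$.

Let $h_1,h_2$ be two such solutions. Subtracting their equations (4) shows that $(h_1-h_2)\sqrt{b_1b_2}$ is a constant $\lambda$. After relabelling we may take $\lambda\ge0$. Then

$$
\left(\sqrt{b_1/b_2}\right)'=\frac{\lambda}{2b_2}\ge\frac{\lambda}{2C\eta}.
$$

If $\lambda>0$, integration towards $\eta=0$ makes $\sqrt{b_1/b_2}$ negative, which is impossible. Thus $h_1=h_2$. In the language of [17], positivity of the matter density selects the principal solution of the linearized Riccati equation.

For existence, consider the kinematic quantity

$$
X(z)=\frac{E^2-k(1+z)^2-\Omega_{r0}(1+z)^4}{(1+z)^3},
$$

and suppose that it is non-negative and non-increasing. This holds for the expansion history of $\Lambda$CDM, and for that of dust plus any dark energy with non-negative density and non-positive pressure, phantom or not. It implies $D_\infty<\infty$.

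Differentiating $\mathcal H^2=k+P+X/a$, with $P'=-2\mathcal HP$, gives $2\mathcal H'+\mathcal H^2=k-P+dX/da$. Any solution of (4), with $Q=h^2-k-P$, therefore obeys

$$
2(\mathcal H-h)'+(\mathcal H+h)(\mathcal H-h)=\frac{dX}{da}\ge0,\qquad
Q'=-hQ+2P(\mathcal H-h). \tag{10}
$$

Choose $z_n\uparrow\infty$, and integrate (4) towards the present from $h_n(z_n)=\mathcal H(z_n)$. Initially $Q_n=X/a\ge0$. The first equation in (10) gives $h_n\le\mathcal H$, and the second then gives $Q_n\ge0$.

Consequently (5) applies with $\Theta_n'\le1$, and

$$
\mathrm{ct}_k\big(\eta+\Theta_n(z_n)\big)\le h_n\le\mathcal H .
$$

Since $\mathcal H(z_n)\to\infty$, we have $\Theta_n(z_n)\to0$. For large $n$ the lower bound is thus finite up to the present, and $h_n$ extends to $z=0$.

Solutions of (4) cannot cross, and $h_{n+1}(z_n)\le\mathcal H(z_n)=h_n(z_n)$. The sequence therefore decreases, and it is locally bounded. Its limit satisfies the integral form of (4), with $Q\ge0$ and $h\le\mathcal H$. We have proved:

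**Result 2.** *With conserved radiation, at most one torsion function gives $\rho_m\ge0$ at all redshifts. If $X(z)$ is non-negative and non-increasing, that function exists and satisfies $\phi\le0$.*

*Universal exchange.* Equations (3) imply $U'=-(1+3w)hU$. Imposing this law on each fluid separately, as in [9], gives $Q=\Omega_{m0}/b$ and $P=\Omega_{r0}/b^2$. Then (9) is linear, and (3) reads $b'^2=kb^2+\Omega_{m0}b+\Omega_{r0}$. A hot solution has $b\to0$ and $b'\to\sqrt{\Omega_{r0}}$ as $\eta\to0$, and $b=1$ today. These conditions give:

**Result 3.** *With universal exchange and given $\Omega_{r0}$, a hot solution with $\Omega_{m0}>0$ exists if and only if $D_\infty<\infty$ and $\sqrt{\Omega_{r0}}\,S_k(D_\infty)<1$. It is unique, with $h=b'/b$ and*

$$
b=\sqrt{\Omega_{r0}}\,S_k(\eta)+\Omega_{m0}S_k^2(\eta/2),\qquad
\Omega_{m0}=\frac{1-\sqrt{\Omega_{r0}}\,S_k(D_\infty)}{S_k^2(D_\infty/2)}. \tag{11}
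$$

In both cases the present matter density is an output of the reconstruction.

## III. Methodology and Results

All numbers below are obtained by substituting published values into closed formulas. No fit is performed.

### A. Distance to last scattering

Equation (6) involves all redshifts, but the CMB measures almost all of the integral. Let a star denote last scattering, and put $\Delta=D_C(z_*)-D_C(z)$. By (5),

$$
2\Theta(z)=2\Theta_*+\Delta+\int_{z}^{z_*}3w\,dD_C. \tag{12}
$$

This uses only the state of the universe at $z_*$, so an earlier inflationary phase or bounce does not affect it.

To bound the last term, define $y=\rho_r/\rho_m=P/Q$ and $\tau=2\sqrt P/Q$. Then

$$
3w=\frac{y}{1+y},\qquad U=\frac{4y(1+y)}{\tau^2}.
$$

With universal exchange, $y'=-hy$ and $\tau$ is constant. With conserved radiation, (10) gives

$$
\frac{y'}{y}=-h-2(1+y)(\mathcal H-h),\qquad \frac{\tau'}{\tau}=-(1+2y)(\mathcal H-h).
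$$

In the latter case we assume $\phi\le0$, as provided by Result 2. Both prescriptions then give $y'\le-hy$ and $\tau\le\tau_*$ after last scattering. For $k\ge0$ we also have $h\ge\sqrt U\ge2\sqrt{y(1+y)}/\tau_*$. Hence

$$
0\le\int_z^{z_*}3w\,dD_C\le\frac{\tau_*}{2}\int_0^{y_*}\frac{dy}{y^{1/2}(1+y)^{3/2}}=\tau_*\sqrt{\frac{y_*}{1+y_*}}.
$$

Moreover, $\Theta_*\le S_k(\Theta_*)=U_*^{-1/2}$, with equality in flat space. Setting $\ell_*=\tau_*\sqrt{1+1/y_*}$, we obtain from (12)

$$
\Delta+\frac{\ell_*}{1+y_*}\le2\Theta(z)\le\Delta+\ell_*\qquad(k=0). \tag{13}
$$

The upper bound also holds for $k>0$. The lower bound requires no assumption on the sign of $\phi$. Neither bound depends on the shape of $E$ in the unobserved interval between the galaxy surveys and last scattering.

### B. Reconstruction from BAO

BAO measure the transverse comoving distance $d_M$ and $d_H=1/H(z)$ in units of the sound horizon $r_d$. In flat space, (6) and (13) give

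$$
1+\frac{2\phi}{H}=\frac{2(1+z)\,d_H(z)}{L-d_M(z)},\qquad L_-\le L\le L_+, \tag{14}
$$

where

$$
L_-=d_M(z_*)+\frac{\ell_*}{H_0(1+y_*)},\qquad L_+=d_M(z_*)+\frac{\ell_*}{H_0}.
$$

Only ratios of lengths enter (14), so neither $H_0$ nor the absolute value of $r_d$ is needed.

We assume that torsion is negligible until the baryon drag epoch, and count neutrinos as radiation. Then $y_*=(1+z_*)/(1+z_{\rm eq})$, and evaluating $U$ at equality gives $\tau_*/H_0=2\sqrt2/k_{\rm eq}$. We take these early-universe quantities from the Planck base fit [1], with the usual assumption that they are insensitive to late-time physics:

$$
100\theta_*=1.04110,\quad r_*=144.43\ {\rm Mpc},\quad r_d=147.09\ {\rm Mpc},
$$
$$
z_*=1089.92,\quad z_{\rm eq}=3402,\quad k_{\rm eq}=0.010384\ {\rm Mpc}^{-1}.
$$

They give $d_M(z_*)=r_*/\theta_*=94.32\,r_d$, $y_*=0.3206$ and $\ell_*/H_0=3.76\,r_d$. Therefore

$$
L_-=97.16\,r_d,\qquad L_+=98.07\,r_d.
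$$

Table I shows the result for the DESI DR2 data [2], as tabulated from the released likelihood in [18].

| $z$ | $d_M/r_d$ | $d_H/r_d$ | correlation | $\phi/H$ for $L_+$ | $\phi/H$ for $L_-$ | $1\sigma$ |
|---|---|---|---|---|---|---|
| 0.510 | $13.588\pm0.168$ | $21.863\pm0.429$ | $-0.452$ | $-0.109$ | $-0.105$ | 0.007 |
| 0.706 | $17.351\pm0.180$ | $19.455\pm0.334$ | $-0.395$ | $-0.089$ | $-0.084$ | 0.007 |
| 0.934 | $21.576\pm0.162$ | $17.641\pm0.201$ | $-0.347$ | $-0.054$ | $-0.049$ | 0.005 |
| 1.321 | $27.601\pm0.325$ | $14.176\pm0.225$ | $-0.398$ | $-0.033$ | $-0.027$ | 0.007 |
| 1.484 | $30.512\pm0.764$ | $12.817\pm0.518$ | $-0.494$ | $-0.029$ | $-0.022$ | 0.017 |
| 2.330 | $38.989\pm0.532$ | $8.632\pm0.101$ | $-0.431$ | $-0.013$ | $-0.006$ | 0.006 |

*Table I. Pointwise reconstruction in flat space. The two values of $\phi/H$ are the bounds that follow from (13). The last column is the linearly propagated BAO error. The Planck errors shift the entries by less than $0.003$.*

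The reconstructed torsion is small and fades with redshift. On the negative branch, by contrast, $\phi/H<-1/2$ at every redshift.

Reaching $z=0$ requires $H_0r_d$. As an illustration, the DESI $\Lambda$CDM value $c/(H_0r_d)=29.52$ [2] gives $\Phi_0\simeq-0.20$ and $\Omega_{m0}\simeq0.36$–$0.37$. The negative branch with $\Omega_{m0}=0.315$ gives $\Phi_0=-0.78$. Our density is close to the value $0.380\pm0.008$ fitted in [9], as quoted in [10].

### C. Growth rate and lensing potential

The background equations do not determine the perturbations, so further assumptions are needed. We assume that the torsion keeps its vectorial form away from homogeneity and that $T_{\mu\nu}=\rho u_\mu u_\nu$. As in [11], we neglect radiation, whose density fraction is of order $10^{-3}$ or less at the redshifts of Table I.

Appendix A shows that the lensing potential $\Psi$, the mean of the two scalar metric potentials, obeys

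$$
\Psi''+3h\Psi'+2k\Psi=0 \tag{15}
$$

on all scales, whatever the torsion perturbation. If the torsion vector is also aligned with the matter velocity, as in the ansatz of [4], the comoving density contrast satisfies $\delta\propto b\Psi$. Its growth rate is then

$$
f\equiv\frac{d\ln\delta}{d\ln a}=1+\frac{2\phi}{H}+\frac{d\ln\Psi}{d\ln a}. \tag{16}
$$

For the hot dust solution, $h=\mathrm{ct}_k(\eta/2)>0$ and $b\propto S_k^2(\eta/2)$. Equation (15) has the two classical solutions [19]

$$
\frac{h}{b^2}\qquad\text{and}\qquad\frac{h}{b^2}\int_0^\eta\frac{b}{h^2}\,d\bar\eta .
$$

The first diverges as $\eta^{-5}$ and is discarded. The second is positive and tends to a constant $\Psi_i$ as $\eta\to0$. Writing (15) as $(b^3\Psi')'=-2kb^3\Psi$, we find for this mode

$$
\Psi'=-\frac{2k}{b^3}\int_0^\eta b^3\Psi\,d\bar\eta .
$$

The potential is therefore constant for $k=0$ and increasing for $k<0$. For $k>0$ it decreases, so $0<\Psi\le\Psi_i$. In that case $b/\eta^2$ increases, and the integral is at most $\Psi_ib^3\eta/7$. Integrating once more, and using (16), gives:

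**Result 4.** *For every hot dust solution, the regular mode of the lensing potential is constant in flat space and grows in closed space. In open space,*

$$
0\le1-\frac{\Psi}{\Psi_i}\le\frac{k\eta^2}{7}. \tag{17}
$$

*In flat space with aligned torsion,*

$$
\delta\propto\big(D_\infty-D_C(z)\big)^2,\qquad f=1+\frac{2\phi}{H}=\sqrt{\Omega_m(z)}, \tag{18}
$$

*where $\Omega_m(z)=8\pi G\rho/(3H^2)$.*

The growth index is thus exactly $1/2$. Equation (18) also gives a second reconstruction, $\phi=H(f-1)/2$, which needs no high-redshift information. Its agreement with (14) is a test with no free function. For example, the $L_+$ column of Table I predicts $f(0.51)=0.782\pm0.015$.

### D. Comparison with $\Lambda$CDM

By Result 2, torsion can reproduce the expansion history of $\Lambda$CDM exactly. Distance data alone cannot separate the two. The late integrated Sachs–Wolfe (ISW) effect, which is proportional to $\int\Psi'\,d\eta$, can.

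In $\Lambda$CDM with $\Omega_{m0}=0.3$, the potential has by now decayed by about $22\%$ [20]. Cross-correlations of the CMB with galaxies detect the resulting signal at $4.7\sigma$ [21], and the decay rate has been detected directly at $3.2\sigma$ [22]. The null hypothesis rejected in those analyses, zero late ISW effect, is the prediction of every flat model covered by Result 4. Closed models give the wrong sign.

The flat negative branch also gives the wrong sign. There (16) reads $d\ln\Psi/d\ln a=f+\sqrt{\Omega_m}$, so the potential grows whenever $\delta$ does, for any mixture of modes.

It remains to consider open models, which we bound when $\phi\le0$ after last scattering. Let $R$ be the curvature radius and $\chi(z)=R\,\mathrm{arcsinh}(d_M/R)$. The upper bound in (13) gives

$$
1\ge1+\frac{2\phi}{H}\ge\frac{(1+z)\,d_H}{R}\coth\frac{\chi_*-\chi+\ell_*/H_0}{2R}.
$$

The right side increases as $R$ decreases. Indeed, $\mathrm{ct}_k(x)$ increases with $k$ and decreases with $x$, while $\chi_*-\chi=\int_{d_M}^{d_M(z_*)}(1+r^2/R^2)^{-1/2}dr$ shrinks.

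At $z=2.33$ and $R=170\,r_d$ we have $\chi_*-\chi=51.39\,r_d$, and the right side equals $1.052\pm0.012$. Hence $R>170\,r_d$ at about $4\sigma$, which corresponds to $\Omega_{k0}\lesssim0.03$. The present value $\eta_0=2\Theta(0)$ then satisfies

$$
\sqrt k\,\eta_0\le\mathrm{arcsinh}\frac{94.32}{170}+\frac{3.76}{170}=0.552 .
$$

By (17), the potential has decayed by less than $4.4\%$, a fifth of the $\Lambda$CDM value. We do not assign a significance to this discrepancy, since that would require a new cross-correlation analysis.

## IV. Concluding remarks

A hot big bang turns the kinematic reconstruction of torsion into a problem with a unique solution. The result (6) includes curvature and radiation, predicts the matter density, and replaces the branch chosen in [11]. With conserved radiation, non-negativity of the matter density is enough to select it. In flat space, one anisotropic BAO measurement and the CMB distance give the torsion at that redshift, with a bounded remainder.

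The same solution fixes the linear growth of structure. In flat space it predicts no late ISW effect, in conflict with the reported detections, and no choice of $\phi(t)$ changes this. That conclusion assumes vectorial torsion and a symmetric dust stress tensor. More general torsion or spin stresses are not covered, nor are open models in which $\phi$ becomes positive. Results 1–3 and Table I do not depend on these assumptions about the perturbed torsion.

## Appendix A: The Einstein–Cartan equations

The argument below combines known properties of semi-symmetric connections [12], their projective relation to Weyl geometry [13], and the Riemannian form of integrable Weyl geometry [14]. We include it to fix conventions.

For vectorial torsion the connection is

$$
\Gamma^\alpha{}_{\mu\nu}=\tilde\Gamma^\alpha{}_{\mu\nu}+\delta^\alpha_\nu\,\omega_\mu-g_{\mu\nu}\,\omega^\alpha ,
$$

where $\tilde\Gamma$ is the Levi-Civita connection. The choice $\omega=2\phi\,dt$ reproduces the connection of [4, 11]. The field equation is $R_{\mu\nu}-\frac12Rg_{\mu\nu}=8\pi G\,T_{\mu\nu}$, with

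$$
R_{\mu\nu}=\partial_\alpha\Gamma^\alpha{}_{\mu\nu}-\partial_\nu\Gamma^\alpha{}_{\mu\alpha}
+\Gamma^\beta{}_{\mu\nu}\Gamma^\alpha{}_{\beta\alpha}-\Gamma^\beta{}_{\mu\alpha}\Gamma^\alpha{}_{\beta\nu}.
$$

Introduce the symmetric connection $W^\alpha{}_{\mu\nu}=\Gamma^\alpha{}_{\mu\nu}+\delta^\alpha_\mu\omega_\nu$, and let $F_{\mu\nu}=\partial_\mu\omega_\nu-\partial_\nu\omega_\mu$. On substitution the new quadratic terms cancel, leaving $R_{\mu\nu}(W)=R_{\mu\nu}(\Gamma)+F_{\mu\nu}$.

Since $W^\alpha{}_{\mu\alpha}=\partial_\mu\ln\sqrt{-g}+4\omega_\mu$, we have $R_{[\mu\nu]}(W)=2F_{\mu\nu}$, and so $R_{[\mu\nu]}(\Gamma)=F_{\mu\nu}$. A symmetric $T_{\mu\nu}$ therefore forces $F=0$, and locally $\omega=d\ln\sigma$.

It follows that $W$ is the Levi-Civita connection of $\hat g=\sigma^2g$. The field equation becomes

$$
G_{\mu\nu}[\hat g]=8\pi G\,\hat\rho\,\hat u_\mu\hat u_\nu,\qquad \hat\rho=\rho/\sigma^2,\quad \hat u_\mu=\sigma u_\mu .
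$$

This is Einstein's equation with dust, and its background scale factor is $a\sigma=b$.

In the longitudinal gauge, the two scalar potentials of $\hat g$ are equal to a single function $\Psi$. The standard perturbation equations [23] are

$$
\Psi''+3h\Psi'+(2h'+h^2+k)\Psi=0,\qquad (\nabla^2+3K)\Psi=4\pi G\,b^2\hat\rho\,\hat\delta,
$$

where $\hat\delta$ is the comoving contrast of $\hat\rho$. Equation (4) with $P=0$ turns the first into (15).

If $s$ is the perturbation of $\ln\sigma$, the potentials of $g=\sigma^{-2}\hat g$ are $\Psi-s$ and $\Psi+s$. Their mean, which governs lensing and the ISW effect, is $\Psi$ for any $s$.

Finally, suppose that $\omega_\mu=-2\phi u_\mu$. Then $\sigma$ is constant on the comoving hypersurfaces, so $\delta=\hat\delta$. Since $\hat\rho\propto b^{-3}$, the Poisson equation gives $\delta\propto b\Psi$.
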